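\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=0.8in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\n}{{\bf n}}
\newcommand{\dist}{\mathrm{dist}}

\title{Defects of curved nematic thin films with strong elastic anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ground states of a nematic film on a closed surface when the ratio $\Lambda$ of the larger to the smaller of the splay and bend constants is large. On the sphere, Shin, Bowick and Xing predicted that the four defects leave the vertices of a tetrahedron for a great circle. We prove that they lie within $C\Lambda^{-3/4}$ of the vertices of a rectangle inscribed in a great circle. We also prove that the sides of this rectangle are bounded below independently of $\Lambda$, although the formal limit problem gives the same energy to all rectangles, degenerate ones included. On an analytic convex surface, we show that either the energy grows linearly in $\Lambda$ or the defects converge to points whose geodesics refocus perfectly. On an ellipsoid with three distinct axes the defects converge to umbilics.
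\end{abstract}

\section{Introduction}
In this paper we determine where a curved nematic film places its defects when its splay and bend constants $K_1$ and $K_3$ are very different. Golovaty, Montero and Sternberg \cite{GMS} reduced the Landau-de Gennes energy of a film to a surface energy in order to understand the influence of curvature, and they observed on a frustum that the shape of the substrate decides the winding of the director. For tangential anchoring and a constant degree of order, their limit is the Frank energy with $K_1=K_3$ plus a curvature potential. Surface energies with $K_1\neq K_3$ are derived in \cite{NV}. On a closed substrate of genus zero defects are unavoidable, and the basic question is where they go.

When $K_1=K_3$ the problem on the sphere reduces to a Coulomb energy, and the ground state has four defects of index $\frac12$ at the vertices of a regular tetrahedron \cite{LP,Nelson}. For the rigorous theory of such renormalized energies see \cite{BBH,IJ,CS}. The reduction fails when $K_1\ne K_3$, and the ratio $K_3/K_1$ is large for densely packed rods and near a smectic transition. Vitelli and Nelson \cite{VN} remarked that for an infinite ratio the ground state has two defects of index one at the poles. Shin, Bowick and Xing \cite{SBX} noted that this texture can be cut along a great circle and one half rotated at no cost, a surgery known for smectics \cite{BK}. They found numerically that the four defects move to a great circle as the anisotropy grows; see also \cite{Bates}, and \cite{BSZ} for simulations on non-spherical colloids. The mathematical work on unequal constants includes \cite{CP,GSV,BGLS,Opt}. We know of no proof of the great-circle prediction.

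We prove this prediction with a rate. We also show that the four defects stay apart, so that the bipolar texture is never the limit of ground states. This second fact cannot be seen at leading order. It rests on an expansion of the energy with an error of order $\Lambda^{-1/2}$, uniform as defects collide. We then find the points which attract the defects on a general analytic convex surface. We work throughout with the director model with point defects, which is the model of \cite{LP,Nelson,SBX}, and do not address its derivation from the $Q$-tensor theory.

Section \ref{s:model} defines the energy and states the results. In Section \ref{s:first} we show that the total bend of a ground state is small and deduce from integral geometry that the defects nearly form antipodal pairs. Section \ref{s:upper} contains the upper bound. In Section \ref{s:lower} we prove the matching lower bound by cutting the film along a level set of the director. In Section \ref{s:sep} we show that the defects are separated. Section \ref{s:convex} treats convex surfaces. Our calibrations are related to the entropies of \cite{DKMO}, and the rigidity argument of Section \ref{s:convex} is modelled on the planar theory of zero-energy states \cite{JOP,GMPS}.

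\section{Statement of the problem}\label{s:model}
\subsection{The Frank energy}
Let $\M\subset\mathbb R^3$ be a smooth closed surface of genus zero. The director is a tangent line field, given locally by a unit vector $\n$ up to sign. Let $\n^\perp$ be its rotation by $\pi/2$, and define the tangent vector $\tau$ through the covariant derivative, $D_V\n=(\tau\cdot V)\n^\perp$. The splay is $\tau\cdot\n^\perp$. The bend $b=\tau\cdot\n$ is the geodesic curvature of the integral curves, or \emph{leaves}. The energy density is $K_1(\tau\cdot\n^\perp)^2+K_3b^2$. Replacing $\n$ by $\n^\perp$ exchanges $K_1$ and $K_3$ and preserves the defects. We may therefore take $K_1=1$ and $K_3=\Lambda=1+\e^{-2}$ with $\e$ small, so that the density is
\[
f(\tau),\qquad\text{where}\quad f(V):=|V|^2+\e^{-2}(V\cdot\n)^2 .
\]
The letters $C$ and $c_0$ denote positive constants depending only on $\M$, and $A\lesssim B$ means $A\le CB$.

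In geodesic polar coordinates the metric is $dr^2+\rho^2d\theta^2$, with $\rho=r+O(r^3)$ and $\rho_r=1+O(r^2)$. Writing $\n=\cos\psi\,e_r+\sin\psi\,e_\theta$, we have
\[
\tau=\psi_r\,e_r+\rho^{-1}(\psi_\theta+\rho_r)\,e_\theta .
\]
If a circle encloses total index $j$, then for every $\pi$-periodic function $F$
\begin{equation}\label{index}
\oint F(\psi)\psi_\theta\,d\theta=(2j-2)\int_0^\pi F(\psi)\,d\psi .
\end{equation}

\subsection{The profile of a defect}
For $0<\mu<1$ set
\[
v(y)=\Big(1-\frac{\mu}{1+y^2}\Big)^{1/2},\qquad w=1-v,\qquad H=2y^2w=\frac{2(v^2-1+\mu)}{1+v}.
\]
These functions are even and satisfy
\begin{gather}
(1+y^2)(2w-w^2)=\mu,\qquad \frac{\mu}{2(1+y^2)}\le w\le\frac1{1+y^2},\qquad v\ge\frac{|y|}{\sqrt{1+y^2}},\label{w}\\
|v'|\le(1+y^2)^{-3/2},\qquad 0\le yH'\le\min\Big\{2H,\frac{2}{1+y^2}\Big\}.\label{H}
\end{gather}
We fix $\mu$ by the condition $\int_0^\pi d\psi/v(\e^{-1}\sin\psi)=2\pi$; the integral increases from $\pi$ to $\infty$ with $\mu$. The solution of
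\[
\psi_*'=-v(\e^{-1}\sin\psi_*),\qquad\psi_*(\pi/2)=0,
\]
then satisfies $\psi_*(\theta+2\pi)=\psi_*(\theta)-\pi$. It is Dzyaloshinskii's defect of index $\frac12$ \cite{Dz}. With $y=\delta^{-1}\sin\psi$, define
\begin{equation}\label{c}
c(\delta):=2\pi\mu-2\int_0^\pi(1+y^2)w\,d\psi=\pi\mu-\mu\int_0^\pi\frac{w}{1+v}\,d\psi,\qquad c_\e:=c(\e).
\end{equation}
By \eqref{index} and \eqref{w}, $c_\e=\oint(1+y^2)w^2d\theta$ for $y=\e^{-1}\sin\psi_*$. This is the energy of the profile per unit of $\log r$. The condition on $\mu$ gives $\pi=\int_0^\pi w/v\,d\psi\lesssim\e/\sqrt{1-\mu}$. Together with \eqref{w} and \eqref{H} this yields
\begin{equation}\label{cbounds}
0<\pi-c_\e\lesssim\e,\qquad|c'(\delta)|\lesssim1 .
\end{equation}

\subsection{Ground states}
A line field is \emph{admissible} if it is locally $H^1$ away from four distinct points $a_1,\dots,a_4$ and has index $\frac12$ at each of them. Its renormalized energy is
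\[
\W[\n]:=\lim_{s\to0}\Big(\int_{\M\setminus\bigcup_i B_s(a_i)}f(\tau)-4c_\e\log\frac1s\Big).
\]
The limit exists in $(-\infty,\infty]$ by Lemma \ref{l:tame}. No other collection of defects can compete. Indeed, a defect of index $j\ne0,\frac12$ costs at least $2\pi j^2>2jc_\e$ per unit of $\log r$, and the indices add up to $2$. We call $\n$ a \emph{ground state} if $\W[\n]\le\inf\W+\e$. Ground states always exist, and they include all minimizers.

On the unit sphere $\Sp$, the \emph{pencil through $p$} is the line field tangent to the great circles through $\pm p$. Given $a'\ne\pm a$, the great circle through $a$ and $a'$ bounds two hemispheres. A \emph{cut-and-rotate texture} is the pencil through $a$ on one of them and the pencil through $a'$ on the other. It has no bend, and its defects $\pm a,\pm a'$ form a rectangle.

\begin{theorem}\label{t:sphere}
Let $\M=\Sp$. For all sufficiently small $\e$:
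\begin{enumerate}
\item[(i)] $|\inf\W-\W_\infty|\le C\e$, where $\W_\infty:=4\pi(\log2-1)$;
\item[(ii)] the defects of every ground state can be labelled so that $|a_1+a_2|+|a_3+a_4|\le C\e^{3/2}$;
\item[(iii)] they satisfy $|a_i-a_j|\ge c_0$ for $i\ne j$.
\end{enumerate}
Moreover, as $\e\to0$, every sequence of ground states has a subsequence converging a.e.\ to a cut-and-rotate texture with four distinct defects.
\end{theorem}

Call $z\in\M$ a \emph{focal point} if its first conjugate locus is a single point $z^*$.

\begin{theorem}\label{t:convex}
Let $\M$ be real analytic with positive Gauss curvature.
\begin{enumerate}
\item[(i)] If $\M$ has no focal point, then $\inf\W\ge c_0\Lambda$ for large $\Lambda$.
\item[(ii)] If $\M$ has a focal point, then $|\inf\W|\le C\log\Lambda$ for large $\Lambda$. As $\Lambda\to\infty$, every sequence of ground states has a subsequence along which the defects converge to focal points and the director converges a.e.\ to a field with geodesic leaves.
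\end{enumerate}
On an ellipsoid with three distinct axes, the limit in (ii) has either one defect at each of the four umbilics, or two defects at each of two antipodal umbilics.
\end{theorem}

We do not determine the aspect ratio of the limiting rectangle, nor which alternative occurs on the ellipsoid. Theorem \ref{t:convex} and its proof are unchanged if one adds a curvature potential $V(x,\n)$ which is bounded uniformly in $\Lambda$.

\section{The total bend controls the defects}\label{s:first}
In this section $y=\e^{-1}\sin\psi$, $X:=w(y)e_\theta/\rho$, and $r_0$ is a small fixed radius. We also set $\Gamma(y):=\int_0^yy'w(y')\,dy'$, so that $0\le\Gamma\le\frac12\log(1+y^2)$.

\begin{lemma}\label{l:identity}
If $\n$ is $H^1$ with index $\frac12$ on the annulus $A=\{s<r<t\}$, $t\le r_0$, then
\[
\int_Af(\tau)=c_\e\log\frac ts+\int_Af(\tau-X)+2\Big[\oint\Gamma(y)\,d\theta\Big]_{r=s}^{r=t}+\int_AO\big(1+r|\tau-X|\big).
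\]
\end{lemma}
\begin{proof}
Expanding the squares and using \eqref{w}, we find
\[
\rho\big(f(\tau)-f(\tau-X)\big)=2\partial_r\Gamma(y)+\rho^{-1}\big(2(1+y^2)w\,(\psi_\theta+\rho_r-1)+\mu\big).
\]
Since $(1+y^2)w\le1$, replacing $\rho_r$ by $1$ and $\rho^{-1}$ by $r^{-1}$ produces the stated error. Now integrate in $dr\,d\theta$ and use \eqref{index} and \eqref{c}.
\end{proof}

\begin{remark}{\em
This is the classical argument with a field of extremals, and we claim no novelty for it; see \cite{Opt} for recent work on planar anisotropic vortex energies. The same algebra applies to integer indices, where it is at odds with the non-minimality asserted in \cite[Theorem 1.1]{CL}. We need only the index $\frac12$.}
\end{remark}

An admissible field is \emph{tame} if it is smooth away from its defects and $\psi$ equals a translate of $\psi_*(\theta)$ near each of them.

\begin{lemma}\label{l:tame}
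The limit defining $\W$ exists. If $\W[\n]<\infty$, there are tame fields with the same defects which converge to $\n$ in measure and whose energies converge to $\W[\n]$.
\end{lemma}
\begin{proof}
If $\tau-X\notin L^2$ near some defect, the limit is $+\infty$ by Lemma \ref{l:identity}. Otherwise we can choose $s'\in(s/2,s)$ so that $s'\int_{\partial B_{s'}}|\tau-X|^2\to0$ as $s\to0$. On these circles $\psi_\theta+v(y)\to0$ in $L^2(d\theta)$. By Gronwall's inequality, the $H^1$ distance from $\psi(s',\cdot)$ to the translates of $\psi_*$ tends to zero. As $\psi_r=(\tau-X)\cdot e_r$, the values of $\oint\Gamma\,d\theta$ at $s$ and $s'$ differ by $o(1)$. Hence this integral converges, and the limit exists.

Now put the nearest translate of $\psi_*$ in $B_{s'/2}$ and interpolate $\psi$ linearly in $B_{s'}\setminus B_{s'/2}$. This changes $\W$ by $o(1)$. Finally, use the density of smooth line fields in $H^1$ on the remaining compact region.
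\end{proof}

It therefore suffices to prove our theorems for tame fields with $\W\le\inf\W+2\e$. From now on fields are tame, except for the competitors used in upper bounds.

\begin{lemma}\label{l:crude}
We have $\|b\|_{L^1}^2\lesssim\e^2\big(\W[\n]+C\log\frac1\e\big)$.
\end{lemma}
\begin{proof}
Call $r\in(0,r_0)$ regular if no distance between two defects lies in $[r/4,4r]$. The regular radii form at most seven intervals, and the others have logarithmic length at most $6\log16$. For each regular interval $(s,t)$, group the defects into clusters at mutual distance less than $r/4$. Take the annulus $\{s<r<t\}$ about one defect of each cluster. All these annuli are disjoint and contain no defect.

On the annulus of a cluster of $N\ge2$ defects, the Cauchy-Schwarz inequality on circles gives
\[
\int|\tau|^2\ge\frac\pi2N^2\log\frac ts-C\ge Nc_\e\log\frac ts-C .
\]
On the annulus of a single defect we use Lemma \ref{l:identity} and absorb the error into $\int|\tau-X|^2$. Setting $X=0$ outside the annuli of single defects and summing, we obtain
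\[
\W[\n]\ge\e^{-2}\int_\M(b-X\cdot\n)^2-C\log\frac1\e .
\]
Since $|X\cdot\n|=w|\sin\psi|/\rho\lesssim\e/r$, the lemma follows.
\end{proof}

For the rest of this section $\M=\Sp$. We label the defects so as to minimize
\[
m:=\dist(a_1,-a_2)+\dist(a_3,-a_4).
\]
Let $\Pi(x):=\pm\n^\perp(x)\in\mathbb{RP}^2$ be the pole of the great circle tangent to $\n$ at $x$. Since $d\Pi(V)=-(\tau\cdot V)\n-(\n^\perp\cdot V)x$, \emph{the Jacobian of $\Pi$ is $|b|$}.

\begin{lemma}\label{l:crofton}
The set of $\xi\in\Sp$ for which $\n$ is somewhere tangent to the great circle $\xi^\perp$ has area at most $2\|b\|_{L^1}$. Moreover, $m\lesssim\|b\|_{L^1}$.
\end{lemma}
\begin{proof}
By the area formula, $2\|b\|_{L^1}$ is the integral over $\xi\in\Sp$ of the number of tangencies on $\xi^\perp$. This gives the first claim. Let $s_i=\mathrm{sgn}(a_i\cdot\xi)$ and $S=\sum s_i$. The hemisphere about $\xi$ contains $2+S/2$ defects, so $\n$ turns by $\pi S/2$ relative to the tangent of $\xi^\perp$. There are thus at least $|S|/2$ tangencies, and $\|S\|_{L^1}\le4\|b\|_{L^1}$.

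Let $m_1=\min_{i\neq j}|a_i+a_j|$. For unit vectors $\xi\perp a_1$ put $\xi_t=\xi\cos t+a_1\sin t$. If $a_j\cdot a_1\ge0$, then $s_j(\xi_t)$ is nondecreasing in $t$. If $a_j\cdot a_1<0$, the projection of $a_j$ on $a_1^\perp$ has length at least $m_1/\sqrt2$. Then $s_j(\xi_t)$ is constant for $|t|<c_0m_1$, except for a fraction at most $\frac16$ of the $\xi$. Since $s_1$ jumps at $t=0$, for half of the $\xi$ we have $S(\xi_t)-S(\xi_{-t})\ge2$ whenever $0<t<c_0m_1$. Hence $m_1\lesssim\|S\|_{L^1}$.

Finally, $\|s_i+s_j\|_{L^1}=8\,\dist(a_i,-a_j)$. The triangle inequality in $L^1$ therefore gives the same bound for the pair complementary to the one which realizes $m_1$.
\end{proof}

\section{The upper bound}\label{s:upper}
Let $\psi_\infty=0$ on $[0,\pi]$ and $\psi_\infty=\pi-\theta$ on $[\pi,2\pi]$. This profile is radial in one half-plane and uniform in the other. The difference $u:=\psi_*-\psi_\infty$ is $2\pi$-periodic, and $u'=w-1_{[0,\pi]}$ with $w=w(\e^{-1}\sin\psi_*)$.

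\begin{lemma}\label{l:profile}
We have $|u|\lesssim\e^2/(\e+|\sin\theta|)$ and $|u'|\lesssim\e^2/(\e+|\sin\theta|)^2$.
\end{lemma}
\begin{proof}
By symmetry we may take $\theta\in[\frac\pi2,\frac{3\pi}2]$, where $\psi_*$ decreases from $0$ to $-\frac\pi2$. Let $\psi_*(\theta_1)=-\e$. For $\theta\ge\theta_1$ we have $v\ge c_0$ and $w\lesssim\e^2/\psi_*^2$, so
\[
|\psi_*+\theta-\pi|=\int_{|\psi_*|}^{\pi/2}\frac wv\,d\psi\lesssim\frac{\e^2}{|\psi_*|}.
\]
Thus $\theta_1=\pi+O(\e)$, and the claim holds for $\theta\ge\min(\theta_1,\pi)$.

For $\theta\le\theta_1$ we have $v\ge c_0|\psi_*|/\e$, hence $|\psi_*|\le\e e^{-c_0(\theta_1-\theta)/\e}$. Also $\sqrt{1-\mu}\le v\le\sqrt{1-\mu}+|\psi_*|/\e$. The lower bound on $v$ and the smallness of $\psi_*(3\pi/4)$ give $\sqrt{1-\mu}\lesssim e^{-c_0/\e}$. The upper bound on $v$ then completes the proof.
\end{proof}

\begin{lemma}\label{l:insert}
Let $L\le r_0$, and let $\n_0$ be a field without bend in $B_L(a)\setminus\{a\}$ which is radial for $0\le\theta\le\pi$. Suppose that on the other half of the ball $\n_0$ is smooth up to the boundary, tangent to the diameter, and satisfies $|\tau_0|\lesssim1/L$. Then there is a field $\n$ of index $\frac12$, equal to $\n_0$ near $\partial B_L$, such that uniformly in $s<L/2$
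\[
\int_{B_L\setminus B_s}f(\tau)=\int_{B_L\setminus B_s}|\tau_0|^2-(\pi-c_\e)\log\frac Ls+O(\e).
\]
\end{lemma}
\begin{proof}
Rotate $\n_0$ by the angle $p=\zeta(r)u(\theta)$, where $\zeta$ is a cutoff equal to one on $B_{L/2}$. The hypotheses give
\[
\rho\tau_0=1_{[0,\pi]}e_\theta+O(r/L),\qquad\psi_0=\psi_\infty+O(r|\sin\theta|/L).
\]
Since $\tau=\tau_0+\nabla p$, the quantity $\rho^2(|\tau|^2-|\tau_0|^2)$ is $O(|u|+|u'|)$. On $B_{L/2}$ it equals $w^2-1_{[0,\pi]}+O(r|u'|/L)$.

Next, $b=(\tau_0\cdot\n_0^\perp)\sin p+\n\cdot\nabla p$. With $g:=\e^2/(\e+|\sin\theta|)$, Lemma \ref{l:profile} shows that $\rho|b|\lesssim g$, and that $\rho b=w\sin\psi_*+O(rg/L)$ on $B_{L/2}$. To conclude, note that $\oint(|u|+|u'|+\e^{-2}g^2)\,d\theta\lesssim\e$ and $\oint(w^2+\e^{-2}w^2\sin^2\psi_*)\,d\theta=c_\e$.
\end{proof}

Outside four balls of radius $s$, a cut-and-rotate texture has
\[
\int|\tau_0|^2=2\pi\int_s^{\pi-s}\frac{\cos^2r}{\sin r}\,dr+o(1)=4\pi\log\frac1s+\W_\infty+o(1).
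\]
We apply Lemma \ref{l:insert} at the four defects of any fixed such texture and use \eqref{cbounds}. This gives
\begin{equation}\label{upper}
\inf\W\le\W_\infty+C\e\qquad\text{on }\Sp .
\end{equation}

\section{The sharp lower bound on the sphere}\label{s:lower}
Throughout this section $\M=\Sp$ and $\W[\n]\le1$. By Lemmas \ref{l:crude} and \ref{l:crofton},
\begin{equation}\label{apriori}
\|b\|_{L^1}+m\lesssim\e\sqrt{\log(1/\e)} .
\end{equation}
Exchanging $a_3$ and $a_4$ if necessary, we may assume that $\ell:=\dist(a_1,a_3)\le\frac\pi2+m$. We call $a_1,a_3$ northern and $a_2,a_4$ southern, and set $R:=\frac\pi2-3m$. Then the short arc $[a_2,a_4]$ is at distance at least $R$ from both northern defects, and symmetrically.

\subsection{One defect}
We first construct a calibration about a defect $a$. It has no boundary term on $\partial B_R(a)$ and it leaves part of the bend energy unused. In polar coordinates about $a$, where $\rho=\sin r$, let
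\[
\delta(r)=\e\big(1+20\sqrt r\big)^{1/2},\qquad k(r)=\delta(r)\sin r,\qquad\omega(r)=\frac{\cos^2r}{\sin r},\qquad\kappa(r)=\min\{1,2(R-r)\cot r\}.
\]
Put $J=\sin r\sin\psi$ and, in this section, $y=J/k(r)=\sin\psi/\delta(r)$. Define
\[
G(r,J)=\int_r^R\omega(t)H\Big(\frac J{k(t)}\Big)dt,\qquad Y=w(y)\cot r\,e_\theta,\qquad\sigma=\frac{\kappa^2}{\delta^2},
\]
and
\[
\mathcal L_a:=2Y\cdot\tau-|Y|^2+G_J\,b-\frac{G_J^2}{4\sigma}.
\]
This expression does not depend on the sign of $\n$.

\begin{lemma}\label{l:core}
Let a line field on $B_R(a)$ be tame near $a$. Suppose it is locally Lipschitz elsewhere, except possibly at one point $q$ with $\dist(q,a)\ge\frac12$, near which $|\tau|\le1/\dist(\cdot,q)+O(1)$. Then, as $s\to0$,
\[
\int_{B_R\setminus B_s}\mathcal L_a\ge c_\e\log\frac1s+\frac{\W_\infty}4-C\e-o(1).
\]
\end{lemma}
\begin{proof}
With $y_t=J/k(t)$ we have $JG_J=\int_r^R\omega(t)\,y_tH'(y_t)\,dt\geq0$. We bound this integral in two ways. First, $\omega(t)\le\cos r\,(\log k)'(t)$ for $t\ge r$. Second, $y_tH'(y_t)\le2H(y)$ by \eqref{H}, and $\omega$ is decreasing. Together these give $JG_J\le\kappa\cos r\,H(y)$, that is,
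\[
\rho\,G_J^2/(4\sigma)\le\omega y^2w^2 .
\]
Since $\rho b=J_r+\psi_\theta\sin\psi$, we also have
\[
\rho\,G_Jb=\frac d{dr}\big[G(r,J)\big]+\omega H(y)+G_J\sin\psi\,\psi_\theta .
\]
Moreover, $\rho(2Y\cdot\tau-|Y|^2)=2w\cot r\,\psi_\theta+\omega(2w-w^2)$. Adding and using \eqref{w}, we get
\[
\rho\,\mathcal L_a\ge\frac d{dr}\big[G(r,J)\big]+\big(2w\cot r+G_J\sin\psi\big)\psi_\theta+\mu\omega .
\]
Let $j(r)$ be the index enclosed by $\partial B_r$ and $N(r)=2-2j(r)$. Then $N$ is bounded and equals $1$ for $r<\frac12$. By \eqref{index} and $G(R,\cdot)=0$,
\[
\int_{B_R\setminus B_s}\mathcal L_a\ge-\oint G(s,J)\,d\theta+\int_s^R\Big(2\pi\mu\omega-N(r)\int_0^\pi\big(2w\cot r+G_J\sin\psi\big)d\psi\Big)dr .
\]
By \eqref{w} and \eqref{H}, $\int_0^\pi w\,d\psi\lesssim\e$ and
\[
\int_0^\pi G_J\sin\psi\,d\psi\lesssim\rho^{-2}\int_r^R\omega k\,dt\lesssim\e\rho^{-2}.
\]
As $|N-\cos r|\lesssim r^2$, we may replace $N$ by $\cos r$ with an error $O(\e)$. For fixed $\psi$ we have $\cos r\,G_J\sin\psi=\frac d{dr}[G(r,\sin r\sin\psi)]+\omega H(y)$. Using \eqref{c}, and \eqref{index} on $\partial B_s$, we arrive at
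\[
\int_{B_R\setminus B_s}\mathcal L_a\ge-\oint G(s,J)(1+\psi_\theta)\,d\theta+\int_s^R\omega(r)\,c(\delta(r))\,dr-C\e .
\]

For small $s$, $\psi$ is a translate of $\psi_*$ on $\partial B_s$. Write $y_*=\e^{-1}\sin\psi$. The inequality $\omega\le(\log k)'$ gives $0\le G(s,J)\le2\Gamma(y_*)$. The first integral is therefore at most $2\int_0^\pi(\Gamma w/v)(y_*)\,d\psi\lesssim\e$. In the second, $c(\delta(r))\ge c_\e-C\e\sqrt r$ by \eqref{cbounds}, and
\[
\int_s^R\omega\,dr=\log\frac2s-1+O(m^3)+o(1).
\]
We conclude by \eqref{cbounds} and \eqref{apriori}.
\end{proof}

The next estimate controls the interaction of two calibrations.

\begin{lemma}\label{l:pencils}
Let $\vartheta$ be the angle between the pencils through $p$ and $p'\neq\pm p$, and let $\rho=|x\times p|$, $\rho'=|x\times p'|$. Then
\[
\int_{\Sp}\frac{\e^2}{\e^2+\sin^2\vartheta}\,\frac1{\rho\rho'}\lesssim\frac{\e}{|p\times p'|}.
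\]
\end{lemma}
\begin{proof}
By symmetry it suffices to integrate over $\{\rho\le\rho'\}$. There $\rho'$ is comparable to $\rho+|p\times p'|$. In polar coordinates about $p$, with $\theta$ measured from the direction of $p'$, the law of sines gives $|\sin\vartheta|=|p\times p'|\,|\sin\theta|/\rho'$. Integrate in $\theta$ first.
\end{proof}

\subsection{Cutting the film between two defects}
The calibrations about $a_1$ and $a_3$ cannot simply be added when $\ell$ is small. We assign them to complementary parts of the film instead.

By Lemma \ref{l:crofton} and \eqref{apriori}, there is a point $z$ within $\frac1{100}$ of the midpoint of $[a_1,a_3]$ such that $\n$ is nowhere tangent to the equator $z^\perp$. Label the antipodal pairs $\pm q_\gamma$ of this equator by their longitude $\gamma\in\mathbb R/\pi\mathbb Z$. The great circle tangent to $\n$ at $x$ meets the equator at one such pair, whose longitude we call $\phi(x)$. In the gnomonic projection centred at $z$, the angle $\phi$ is just the direction of $\n$.

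The function $\phi$ is smooth away from the defects. By tameness and $w>0$, it is strictly monotone on small circles about each defect. Going counterclockwise, it increases by $\pi$ about a northern defect and decreases by $\pi$ about a southern one. Hence, for a regular value $\gamma$, the set $\{\phi=\gamma\}$ contains exactly one arc leaving each northern defect, and the two arcs end at different southern defects.

Let $\mathcal D=\Sp\setminus[a_2,a_4]$, an open disc. For any $\beta$, the part of $\{x\in\mathcal D:\phi\ne\beta\}$ near $a_i$, $i=1,3$, is connected. We say that $\beta$ is \emph{separating} if these two parts lie in different components of this set.

Take regular values $\gamma_-<\gamma_+<\gamma_-+\pi$. Let $C_i^\pm$ be the arcs of $\{\phi=\gamma_\pm\}$ leaving $a_i$, stopped when they first reach $[a_2,a_4]$. The arcs $C_1^\pm$ divide $\mathcal D$ into two sectors. In one of them $\phi$ takes values in $I=(\gamma_-,\gamma_+)$ near $a_1$; we call it the $I$-sector.

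\begin{lemma}\label{l:cut}
If $a_3$ lies in the $I$-sector, there is a separating value in $[\gamma_-,\gamma_+]$. In particular, separating values always exist.
\end{lemma}
\begin{proof}
The region $\Omega\subset\mathcal D$ between $C_1^+\cup C_1^-$ and $C_3^+\cup C_3^-$ is simply connected. Lift $\phi$ to a real function on $\Omega$ with values $\gamma_\pm$ on $C_1^\pm$. Near $a_3$ the lift ranges over an interval $I'$, whose endpoints are its values on $C_3^\pm$. These are consecutive points of $\{\gamma_-,\gamma_+\}+\pi\mathbb Z$. If $\beta$ is not separating, some path in $\overline\Omega$ joins $C_1^+\cup C_1^-$ to $C_3^+\cup C_3^-$ while avoiding the defects and the value $\beta$.

If $I'$ lies above $I$, every path between these two sets takes the value $\gamma_+$, which is therefore separating. If $I'$ lies below $I$, the same holds for $\gamma_-$.

Suppose $I'=I$. Since $\phi$ increases counterclockwise at both defects, the four arcs occur on $\partial\Omega$ in the cyclic order $C_1^+,C_1^-,C_3^+,C_3^-$. Let $U_+$ be the set of $\beta\in\bar I$ for which some path joins $C_1^+$ to $C_3^+$ with $\phi>\beta$. Let $U_-$ be the set of those for which some path joins $C_1^-$ to $C_3^-$ with $\phi<\beta$. Both sets are relatively open, and $\gamma_\pm\notin U_\pm$. They are disjoint, because two such paths must meet. So some $\beta\in\bar I$ belongs to neither. A path joining arcs of opposite signs takes every value in $\bar I$, and hence this $\beta$ is separating.

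For the last claim, note that the other sector corresponds in the same way to the interval $(\gamma_+,\gamma_-+\pi)$.
\end{proof}

\subsection{The energy estimate}
Let $D(x)$ be the distance from $x$ to the nearest defect.

\begin{proposition}\label{p:lower}
Let $\beta$ be separating, and let $d$ be the distance from $a_3$ to the great circle through $a_1$ and $q_\beta$. Then
\[
\W[\n]\ge\W_\infty-C\e+c_0\e^{-2}\int_{\Sp}\sqrt D\,b^2+c_0\,\e\log_+\frac{c_0}{\ell+d/\e}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: each defect pays for itself.} Let $A_1$ be the component of $\{x\in\mathcal D:\phi\ne\beta\}$ adjacent to $a_1$, and let $A_3=\mathcal D\setminus A_1$. Write $q=q_\beta$, and let $\n_q$ be the pencil through $q$. On $\{\phi=\beta\}$ we have $\n=\n_q$.

For $i=1,3$, consider the field on $B_R(a_i)\subset\mathcal D$ which equals $\n$ on $A_i$ and $\n_q$ elsewhere. It equals $\n$ near $a_i$, and it is smooth near the other northern defect. It satisfies the hypotheses of Lemma \ref{l:core}, because $\dist(z,a_i)<0.8$ and $q\in z^\perp$.

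The field $\n_q$ has no bend and $|\tau|\le1/|x\times q|$. Let $Y_i^q$ be the vector $Y$ about $a_i$ evaluated on $\n_q$. Outside $A_i$ we then have $\mathcal L_{a_i}\le2|Y_i^q|/|x\times q|-|Y_i^q|^2$. The first term has integral $O(\e)$ by Lemma \ref{l:pencils}. Writing $E_i=A_i\cap B_R(a_i)$, we obtain for the original field
\begin{equation}\label{each}
\int_{E_i\setminus B_s(a_i)}\mathcal L_{a_i}\ge c_\e\log\frac1s+\frac{\W_\infty}4-C\e+\int_{B_R(a_i)\setminus A_i}|Y_i^q|^2-o(1).
\end{equation}
The same construction, with $-z$ and a separating value for the southern pair, gives disjoint sets $E_2,E_4$ which satisfy \eqref{each} without the last integral.

\emph{Step 2: the gain.} Let $x$ be at distance $r\in(2(\ell+d/\e),c_0)$ from $a_1$. Suppose that, seen from $a_1$, it lies within the angle $\e$ of the great circle through $a_1$ and $q$. The great circle through $x$ and $q$ then passes within $C\e r$ of both $a_1$ and $a_3$. So $|\sin\psi|\lesssim\e$ for $\n_q$ about both defects, and \eqref{w} gives $|Y_1^q|,|Y_3^q|\ge c_0/r$. Every such $x$ lies outside $A_1$ or outside $A_3$. Hence the last integrals in \eqref{each} add up to at least $c_0\e\log_+\big(c_0/(\ell+d/\e)\big)$.

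\emph{Step 3: summation.} Each point belongs to at most one northern and one southern set $E_i$. Completing squares, we have
\begin{equation}\label{sum}
f(\tau)\ge\sum_i1_{E_i}\mathcal L_{a_i}-2\sum_{i=1,3}\ \sum_{j=2,4}1_{E_i\cap E_j}|Y_i||Y_j|+\Big(\e^{-2}-\sum_i1_{E_i}\sigma(r_i)\Big)b^2,
\end{equation}
where $r_i=\dist(x,a_i)$.

We claim that the coefficient of $b^2$ is at least $c_0\e^{-2}\sqrt D$. This is clear where at most one $E_i$ is present. Where two are, let $r\le r'$ be the two distances. Then $r+r'\ge R$, so $\kappa(r')\le2r\cot(R/2)$ and $\kappa(r')^2\le5r^2\le10\sqrt r$. Therefore
\[
\sigma(r)+\sigma(r')\le\e^{-2}\,\frac{1+10\sqrt r}{1+20\sqrt r},
\]
which proves the claim.

For the cross terms, write $\dist(a_i,a_j)=\pi-\alpha$, so that $\alpha\le\frac\pi2+3m$. On $B_R(a_i)\cap B_R(a_j)$ we have $\cos r_i\le\frac\pi2-r_i\le\alpha\lesssim|a_i\times a_j|$. The angle $\vartheta$ between the two pencils satisfies $|\sin\vartheta|\le|\sin\psi_i|+|\sin\psi_j|$, so $w_iw_j\lesssim\e^2/(\e^2+\sin^2\vartheta)$. Lemma \ref{l:pencils} then gives $\int_{E_i\cap E_j}|Y_i||Y_j|\lesssim\e$.

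Finally, integrate \eqref{sum} outside the four balls $B_s(a_i)$, use \eqref{each} and Step 2, and let $s\to0$. The contribution to \eqref{each} of the balls about the other defects tends to zero.
\end{proof}

Proposition \ref{p:lower} and \eqref{upper} prove Theorem \ref{t:sphere}(i). For a ground state they also give, for every separating value,
\begin{equation}\label{conseq}
\int_{\Sp}\sqrt D\,b^2\lesssim\e^3\qquad\text{and}\qquad\ell+\frac d\e\ge c_0 .
\end{equation}
By the Cauchy-Schwarz inequality, $\|b\|_{L^1}\lesssim\e^{3/2}$. Lemma \ref{l:crofton} now yields $m\lesssim\e^{3/2}$, which is Theorem \ref{t:sphere}(ii).

\section{The defects stay apart}\label{s:sep}
In view of part (ii), Theorem \ref{t:sphere}(iii) amounts to the bound $\ell\ge c_0$. This follows from \eqref{conseq} and the next lemma.

\begin{lemma}\label{l:d}
If a ground state has $\ell$ sufficiently small, there is a separating value for which $d\lesssim\e\ell^{1/3}$.
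\end{lemma}
\begin{proof}
Call the great circle through $a_1$ and $a_3$ the axis, and measure the longitude $\gamma$ from it. Let $K$ be a large constant and put $\gamma_0=K\e\ell^{-2/3}$. If $\gamma_0\ge\frac1{100}$, any separating value will do, since $d\le\ell\le100K\e\ell^{1/3}$. So assume $\gamma_0<\frac1{100}$. Then $\e^{3/2}\le K^{-3/2}\ell\gamma_0$.

\emph{Step 1: two levels with almost straight arcs.} Let $h$ be the latitude of $\Pi(x)$ with respect to $z$. Locally $\Pi$ has coordinates $(\phi,h)$, with area element $d\phi\,d(\sin h)$. Let $T$ be the band of width $C\gamma_0$ about the axis. By the coarea formula and \eqref{conseq},
\[
\int d\gamma\int_{T\cap\{\phi=\gamma\}}|d\sin h|=\int_T|b|\le\Big(\int_TD^{-1/2}\Big)^{1/2}\Big(\int\sqrt D\,b^2\Big)^{1/2}\lesssim\gamma_0^{1/2}\e^{3/2}.
\]
We can thus choose regular values $\gamma_\pm$, with $\gamma_0<\pm\gamma_\pm<2\gamma_0$, for which the inner integral is at most $C\e^{3/2}\gamma_0^{-1/2}=CK^{-3/2}\ell\gamma_0$.

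Let $L_i^\pm$ be the great circle through $a_i$ and $q_{\gamma_\pm}$, for $i=1,3$. At a point $x\in C_i^\pm$, the great circle tangent to $\n$ passes through $x$ and $q_{\gamma_\pm}$. It is determined by $h$, and it tends to $L_i^\pm$ as $x\to a_i$, where $|h|$ is small. Consequently, as long as $C_i^\pm$ remains in $T$, it stays in the tube of radius
\[
t_0=CK^{-3/2}\ell\gamma_0
\]
about $L_i^\pm$. This tube lies in the interior of $T$, so the whole arc lies in the tube. Increasing $C$, we may also assume $m\le t_0/10$.

\emph{Step 2: $a_3$ lies in the $I$-sector.} The circles $L_i^\pm$ make angles comparable to $\gamma_0$ with the axis. Hence $C_1^\pm$ end on $[a_2,a_4]$ within $CK^{-3/2}\ell$ of $a_2$, and $C_3^\pm$ end equally close to $a_4$.

Follow $C_1^-$, then the segment of $[a_2,a_4]$ between the two endpoints, then $C_1^+$ backwards. This is a Jordan curve $\Sigma$, and the $I$-sector is on its left. Let $\chi$ be the indicator function of the left side. For large $K$, the arc $C_3^+$ continued along $[a_2,a_4]$ joins $a_3$ to $a_4$ without meeting $\Sigma$. Thus $\chi(a_3)=\chi(a_4)$.

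Double $t_0$, so that $\Sigma$ is contained in the two tubes about $L_1^\pm$. Their complement consists of four lunes, on each of which $\chi$ is constant. Two of them, $P$ and $P'$, are thin and contain parts of the axis. The other two, $Q$ and $Q'$, are wide. Since $\pm a_3$ are at distance comparable to $\ell\gamma_0\gg t_0$ from $L_1^\pm$, the points $a_3$ and $a_4$ lie in the two thin lunes. So $\chi(P)=\chi(P')$.

Continue $C_1^-$ inside its tube to $a_2$ and then to $-a_1$. The resulting path is homologous in the tube to an integer combination of the two halves of $L_1^-$, each oriented from $a_1$ to $-a_1$, and the two coefficients add up to one. Going counterclockwise about $a_1$, each half is crossed from right to left and from a wide lune to a thin one. Across each half, $\chi$ increases by the corresponding coefficient. Therefore
\[
\chi(P)+\chi(P')-\chi(Q)-\chi(Q')=1 .
\]
This forces $\chi(P)=\chi(P')=1$, so $a_3$ is in the $I$-sector.

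By Lemma \ref{l:cut} there is a separating value with $|\beta|\le2\gamma_0$. For this value $d\lesssim\ell\gamma_0=K\e\ell^{1/3}$.
\end{proof}

\section{Films on convex surfaces}\label{s:convex}
We now identify the limits of fields with vanishing total bend. This will prove Theorem \ref{t:convex} and the last assertion of Theorem \ref{t:sphere}. In this section $\M$ is analytic with positive curvature.

If $z$ is focal, then \emph{the geodesics from $z$ foliate $\M\setminus\{z,z^*\}$}. Indeed, the conjugate distance is constant by the Gauss lemma. The exponential map therefore induces a continuous map from a sphere to $\M$. Over the simply connected set $\M\setminus\{z^*\}$ this map is a connected covering, so it has one sheet.

\begin{proposition}\label{p:rigid}
Let $\n_j$ be tame fields, for any values of $\e$, with $\|b_j\|_{L^1}\to0$. Along a subsequence, their defects converge to the points of a finite set $Z$, at most two to each point, and $\n_j\to\n$ a.e. The field $\n$ is continuous on $\M\setminus Z$ and has geodesic leaves. Every $z\in Z$ is focal, $z^*\in Z$, and an open set of geodesic rays from $z$ consists of leaves.
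\end{proposition}
\begin{proof}
Pass to a subsequence along which the defects converge and $\sum_j\|b_j\|_{L^1}<\infty$.

\emph{Step 1: transversal segments.} In the unit tangent bundle, the flux of the geodesic vector field through the graph of $\n_j$ has density $\pm b_j$. The geodesic flow preserves the Liouville measure. By the area formula, the unit vectors whose geodesic becomes tangent to $\n_j$ within time $t$ have measure at most $2t\|b_j\|_{L^1}$. By the Borel-Cantelli lemma, for almost every pair of nearby points the segment joining them avoids $Z$ and is transversal to $\n_j$ for all large $j$.

Choose at random a countable dense set $S\subset\M\setminus Z$. Almost surely, all nearby pairs in $S$ have this property, and no three nearby points of $S$ lie on a short geodesic. Along a further subsequence, $\n_j(x)$ converges to some $\n(x)$ for every $x\in S$.

We shall use the following rule. \emph{If a small geodesic triangle has sides transversal to $\n_j$ and contains $N$ defects, then the line $\n_j$ enters the triangle at exactly $N+1$ vertices.} To see this, follow the angle of $\n_j$ relative to the tangent around the boundary. Its total change is $\pi(N-2)$. It crosses a multiple of $\pi$ only at the vertices where the line does not enter, once at each and downwards. In particular $N\le2$.

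\emph{Step 2: the limit field.} Let $B$ be a small convex ball whose closure misses $Z$. For $x\in S\cap B$, let $L_x$ be the chord of $B$ through $x$ tangent to $\n(x)$. Suppose that distinct chords $L_x,L_{x'}$ cross at a point other than $x$ and $x'$. Choose $x''\in S\cap B$ so that the crossing is interior to the triangle $xx'x''$. For large $j$, the line $\n_j$ then enters this triangle at both $x$ and $x'$, contrary to the rule with $N=0$.

So $L_x$ and $L_{x'}$ can cross only if $x'\in L_x$ or $x\in L_{x'}$. Given $x$, each of these holds for at most one $x'\neq x$. For the first, no three points of $S$ are collinear. For the second, two such chords would cross at $x$.

If two sequences in $S$ converged to the same point of $B$ with different limits of $\n$, all their late chords would cross, which is impossible. Thus $\n$ extends continuously to $\M\setminus Z$. Crossing is an open condition, so no two chords of the extension cross. It follows that a geodesic tangent to $\n$ at one point is a leaf until it reaches $Z$. Almost every $x$ can be added to $S$ without spoiling the above, so every subsequential limit of $\n_j(x)$ equals $\n(x)$. Hence $\n_j\to\n$ a.e.

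\emph{Step 3: each $z\in Z$ emits a fan.} The set of points near $z$ where $\n$ is radial is relatively closed. Suppose it has empty interior. Take a small triangle around $z$ with vertices in $S$ outside this set, and with no side tangent to $\n$ at a vertex. By the rule, the line $\n$ enters it at two vertices. The leaves from these vertices miss $z$, so they run across the triangle and cross. This is a contradiction. Hence there is an open interval $V$ of directions at $z$ whose geodesics are leaves until they reach $Z$.

\emph{Step 4: the fan refocuses.} A geodesic with direction in $V$ must reach $Z$ no later than its first conjugate point. Otherwise it would remain a leaf slightly beyond that point, where the Jacobi field changes sign, and nearby leaves would cross it. Before the conjugate point $\exp_z$ is a local diffeomorphism, so only countably many of these geodesics reach $Z$ earlier. For all other directions in $V$, the conjugate point belongs to the finite set $Z$. The conjugate point depends analytically on the direction, so it is constant.
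\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convex}]
If $\inf\W\le o(\Lambda)$ along a sequence $\Lambda\to\infty$, then the corresponding ground states satisfy $\|b\|_{L^1}\to0$ by Lemma \ref{l:crude}. Proposition \ref{p:rigid} then produces a focal point. This proves (i). It also reduces (ii) to the upper bound $\inf\W\le C\log\Lambda$, the lower bound being contained in Lemma \ref{l:crude}.

To prove the upper bound, start from the foliation by geodesics from a focal point $z$ to $z^*$. Choose a geodesic through $z$ and a point $z'$ on it at distance $\e$ from $z$. In one of the two halves of $B_{r_0/2}(z)$ bounded by this geodesic, replace the field by the radial field about $z'$. Interpolate the angle between the two radial fields on the corresponding half of $B_{r_0}\setminus B_{r_0/2}$. There the two fields differ by $O(\e)$ in $C^1$ and agree along the geodesic, so the interpolation costs $O(1)$. Do the same at $z^*$.

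The new field has four defects of index $\frac12$. Its energy outside balls of radius $\e/4$ about them is $O(\log\frac1\e)$. Lemma \ref{l:insert} with $L=\e/4$ gives the required competitor.

Finally, consider an ellipsoid with three distinct axes. By the theorem of Itoh and Kiyohara \cite{IK}, the conjugate locus of a non-umbilic point has exactly four cusps. Classically, that of an umbilic is the antipodal umbilic. So the focal points are the four umbilics and $Z=-Z$. Since each point of $Z$ receives at most two defects, only the two stated possibilities remain.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:sphere}]
Apply Proposition \ref{p:rigid}. By (ii) and (iii), $Z=\{\pm a,\pm a'\}$ with $a'\ne\pm a$. A leaf missing $Z$ would be a whole great circle, and it would cross the fan of half great circles from $a$ to $-a$. So at each point $\n$ agrees with the pencil through $a$ or with the pencil through $a'$. Off the great circle containing $Z$ these pencils differ. By continuity, $\n$ equals a single pencil on each of the two open hemispheres. Both pencils occur, because every point of $Z$ emits a fan. Hence $\n$ is a cut-and-rotate texture.
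\end{proof}

\end{document}
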